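\documentclass[a4paper]{article}
\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Growing Prioritized Disks and Rectangles in Almost Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ disks in the plane grow from their centers, each at its own
constant rate, and that every collision removes the disk of lower priority.
This process models the labels of a zoomable map. Ahn \emph{et al.} computed
all elimination times in $O(n^{5/3+\eps})$ expected time. We reduce the
expected time to $n\cdot 2^{O(\log^{4/5}n\,\log\log n)}=n^{1+o(1)}$, with no
dependence on the growth rates or on the spread of the centers. This is optimal
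up to the factor $n^{o(1)}$.

For axis-parallel rectangles of arbitrary aspect ratios, we improve the running
time from $O(n^{11/6+\eps})$ to $O(n\log^4 n)$.

Finally, we show that the problem for balls in $\IR^5$ is at least as hard as
Hopcroft's problem, so our bound is unlikely to hold in every dimension.
\end{abstract}

\section{Introduction}

The labels of a digital map keep their size on the screen while the user zooms
out. Relative to the map they grow, and whenever two of them run into each
other, the less important one has to go. It is useful to know in advance the
scale at which each label vanishes.

In the formal model, the input consists of disks $D_1,\dots,D_n$ with distinct
centers $p_i\in\IR^2$ and growth rates $v_i>0$. The radius of $D_i$ at time $t$
is $v_it$, so an undisturbed pair $D_i,D_j$ touches at time
\[
  t(i,j)=\frac{|p_ip_j|}{v_i+v_j}.
\]
If both disks are still alive at that moment, the one with the larger index is
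eliminated. We want all elimination times, and hence the \emph{elimination
order}.

The problem is due to Funke, Krumpe, and Storandt~\cite{FKS}. Their algorithm,
and later ones by Bahrdt \emph{et al.}~\cite{Bahrdt} and by Funke and
Storandt~\cite{FS}, have running times that grow polynomially with the ratio
$\Delta$ of the extreme growth rates or with the number of distinct rates.
Ahn \emph{et al.}~\cite{Ahn} obtained the first subquadratic bounds in terms of
$n$ alone: $O(n^{5/3+\eps})$ expected time for disks, $O(n^{11/6+\eps})$ time
for rectangles, and $O(n\log^4n)$ time for squares. They also gave a quadtree
algorithm for disks that takes $O(n(\log n+\min\{\log\Delta,\log\Phi\}))$ time,
where $\Phi$ is the spread of the centers. They proved an $\Omega(n\log n)$
lower bound for algebraic decision trees and asked whether $O(n\log n)$ time is
possible for all sets of disks. We know of no later improvement of their bounds.

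\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
\textbf{Shape}&\textbf{Time in~\cite{Ahn}}&\textbf{New time}&\textbf{Method}&\textbf{Sec.}\\
\hline\hline
Disks, $\IR^2$&$O(n^{5/3+\eps})$&$n\cdot2^{O(\log^{4/5}n\log\log n)}$&Covers, phases&\S\ref{sec:cover}--\ref{sec:disks}\\\hline
Rectangles, $\IR^2$&$O(n^{11/6+\eps})$&$O(n\log^4n)$&Neighbor chains&\S\ref{sec:rect}\\\hline
\end{tabular}
\caption{Old and new bounds. Both bounds for disks hold in expectation, and
both bounds for rectangles are deterministic.}
\label{tab:res}
\end{table}

\paragraph{Our results.}
We show that the elimination order of any $n$ disks can be found in
$n^{1+o(1)}$ expected time. This determines the exponent of the problem. It
falls short of $O(n\log n)$, and that question remains open.

The difficult situation is a cluster of small disks that is approached by a
long sequence of much larger ones. Contact tests against the cluster are
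halfspace queries in $\IR^5$, where general range searching needs about
$n^{4/3}$ time for $n$ queries. Our main tool exploits the geometry of these
particular queries. If each query contains few disks, then the disks that can
matter to it are covered by $n^{o(1)}$ small sets, taken from a common family
of almost linear total size (Section~\ref{sec:cover}). These covers yield a
data structure that supports deletions, and with it we simulate the growth
process (Section~\ref{sec:disks}).

A different approach handles axis-parallel rectangles in $O(n\log^4n)$ time
(Section~\ref{sec:rect}). See Table~\ref{tab:res} for an overview. In
Section~\ref{sec:lower}, we reduce Hopcroft's problem to growing balls in
$\IR^5$.

\paragraph{Note.}
Our covers play the role of Matou\v{s}ek's shallow cuttings~\cite{Mat}, and the
way we rebuild them follows Agarwal and Matou\v{s}ek~\cite{AM}.
Lemma~\ref{lem:one} was inspired by work on sequences of vectors that increase
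in most coordinates~\cite{GL,FSW}, although it uses no result from there.
Section~\ref{sec:rect} applies the soft nearest-neighbor chains of Mamano
\emph{et al.}~\cite{Mamano}. Castermans \emph{et al.}~\cite{Cast} give a
near-linear algorithm for a related process, in which colliding squares merge.

\paragraph{Notation.}
We identify a disk with its index. We work on a real RAM and assume, as
in~\cite{Ahn}, that the times $t(i,j)$ of different pairs are different.
Logarithms are binary, and $n$ is sufficiently large. We fix
\[
 L=\lceil\log n\rceil,\qquad r=2^{\lceil L^{4/5}\rceil},\qquad
 C=\lceil L^{2/5}\rceil,\qquad b=2^{\lceil L^{1/5}\rceil}.
\]
The notation $O^*(\cdot)$ hides a factor $2^{O(L^{3/5}\log L)}$. Thus $L$,
$b^C$ and $C^{\log r/\log b}$ are all $O^*(1)$, but $r$ is not.

\section{Covering shallow ranges}\label{sec:cover}

This section treats a static problem. Let $S$ be a set of at most $n$ disks
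whose centers lie in the unit disk around the origin $o$, and let $\Omega$ be
the closed disk of radius $2$ around $o$. A disk $q$ is \emph{distant} if
$|op_q|\ge1000$ and $p_q-o$ makes an angle of at most $1/200$ with the positive
$y$-axis. In this case, for every $x\in\Omega$, the vector $p_q-x$ makes an
angle of less than $\alpha=1/100$ with the positive $y$-axis.

A \emph{range} is a distant disk $q$ together with a time $\tau_q>0$. We set
\[
 V_q(x)=\frac{|xp_q|}{\tau_q}-v_q,\qquad
 R_q=\{a\in S\mid t(a,q)\le\tau_q\}=\{a\in S\mid V_q(p_a)\le v_a\}.
\]
Throughout the section, $Q$ is a set of at most $n$ ranges, and $K\ge1$ is an
integer such that
\[
 |S|\le rK\qquad\text{and}\qquad |R_q|\le K\ \text{ for all } q\in Q .
\]
We order $Q$ by the times $\tau_q$, breaking ties arbitrarily, and write
$\prec$ for this order. A \emph{piece} is a subset of $S$ with at most $4K$
elements. We want to cover the relevant part of each $R_q$ by a few pieces,
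keeping the total size of all pieces close to $|S|$.

\subsection{Disks in a common angular order}

We begin with the case that all ranges see the centers in the same order. The
idea is to let the disks descend a search tree on the ranges. A geometric lemma
shows that each comparison in this tree is correct outside a constant number of
angular blocks. Among $C$ blocks, some block therefore suffers only a few wrong
comparisons, and we can afford to follow all of them.

For $x\in\Omega$, let $\theta_q(x)\in(-\pi,0)$ be the polar angle of $x-p_q$.
A sequence $G_1,\dots,G_N$ of disjoint nonempty subsets of $S$ is a \emph{fan}
for $Q$ if $\theta_q(p_a)<\theta_q(p_{a'})$ whenever $q\in Q$, $a\in G_i$,
$a'\in G_j$ and $i<j$. For $B\subseteq S$, let $\sigma_q(B)$ be the set of all
$x\in\Omega$ with
$\min_{a\in B}\theta_q(p_a)\le\theta_q(x)\le\max_{a\in B}\theta_q(p_a)$.

Consider three ranges $k\prec l\prec m$. A point $x\in\Omega$ is a
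\emph{valley} of this triple if $V_l(x)<\min\{V_k(x),V_m(x)\}$, and a
\emph{peak} if $V_l(x)\ge\max\{V_k(x),V_m(x)\}$. The region
$Z(B)=\sigma_k(B)\cap\sigma_l(B)$ contains the centers of $B$. The triple
\emph{screens} $B$ if $Z(B)$ contains no valley, and it \emph{spoils} $B$ if
$Z(B)$ contains a peak. Both properties can be tested in $O(L)$ time, given the
convex hull of the centers of $B$: we find four tangents and then decide a
first-order formula of constant size~\cite{BPR}.

\begin{lemma}\label{lem:triple}
There is an absolute constant $c$ with the following property. Let
$B_1,\dots,B_C$ be a fan for three ranges $k\prec l\prec m$.
\begin{enumerate}
\item[(i)] If the triple screens $B_j$, then $R_l\cap B_j\subseteq R_k\cup R_m$.
\item[(ii)] If the triple screens none of the sets $B_j$, then it spoils at
most $c$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $a\in R_l\cap B_j$. As $p_a$ is not a valley, we have
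$\min\{V_k(p_a),V_m(p_a)\}\le V_l(p_a)\le v_a$.

For (ii), observe that the peaks form a semialgebraic set of constant
description complexity. It has at most $c_0$ connected components, for an
absolute constant $c_0$~\cite{BPR}. We show that no component meets both
$Z(B_i)$ and $Z(B_j)$ if $j\ge i+2$. Then $c=2c_0$ will do.

Take a valley $g\in Z(B_{i+1})$. Let $W$ be the union of two rays from $g$,
one with direction $p_l-g$ and one with direction $g-p_k$. We claim that $W$
contains no peak. The first ray leaves $\Omega$ before it reaches $p_l$. For a
point $x\in\Omega$ on this ray, $\tau_l\le\tau_m$ gives
\[
 V_l(x)=V_l(g)-\frac{|gx|}{\tau_l}<V_m(g)-\frac{|gx|}{\tau_m}\le V_m(x).
\]
For a point $x$ on the second ray, $\tau_k\le\tau_l$ gives
\[
 V_l(x)\le V_l(g)+\frac{|gx|}{\tau_l}<V_k(g)+\frac{|gx|}{\tau_k}=V_k(x).
\]
This proves the claim.

Now let $x\in Z(B_i)$ and $x'\in Z(B_j)$. By the fan property, $x$ lies
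strictly to the left of the directed lines $gp_k$ and $gp_l$, and $x'$ lies
strictly to the right of both. Hence, in the cyclic sequence of vectors
$p_l-g$, $x-g$, $g-p_k$, $x'-g$, the counterclockwise angle from each vector to
the next is in $(0,\pi)$. The four angles must add up to $2\pi$, so $W$
separates $x$ from $x'$.
\end{proof}

\begin{lemma}\label{lem:one}
Let $B_1,\dots,B_C$ be a fan for $Q$, with union $P$. In
$O^*(r|P|+|Q|)$ expected time, we can compute pieces of total size $O^*(|P|)$,
and for each $q\in Q$ an index $j(q)$ and $O^*(1)$ of the pieces whose union
contains $R_q\cap B_{j(q)}$.
\end{lemma}

\begin{proof}
We call the sets $B_j$ \emph{blocks}, and we call a triple of ranges
\emph{regular} if it screens no block. A range is \emph{served} once it has its
index and its pieces. It suffices to serve half of $Q$, since we can repeat the
construction $O(L)$ times. Set $\gamma=1/(16L)$ and $e=\lfloor cL/C\rfloor$.

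\emph{Construction.} We grow a binary tree from the top. Each node $\nu$ has a
sorted list $Q_\nu$ of ranges and a set $P_\nu\subseteq P$. At the root, these
are $Q$ and $P$. If $|P_\nu|\le K$, then $\nu$ is a leaf, and we give the piece
$P_\nu$ to all ranges in $Q_\nu$. Otherwise, we repeat the following
\emph{trial}.

Let $N=|Q_\nu|$. If $N<1/\gamma$, we serve each $q\in Q_\nu$ with its own piece
$R_q\cap P$ and an arbitrary index, and $\nu$ becomes a leaf. If not, we cut
$Q_\nu$ into consecutive parts $Q^-,W^-,W^+,Q^+$, where
$|W^-|=|W^+|=\omega=\lceil\gamma N\rceil$ and the sizes of $Q^-$ and $Q^+$
differ by at most one. We draw $k\in Q^-$, $u\in W^-$, $u'\in W^+$ and
$m\in Q^+$ independently and uniformly, and we perform the first of the
following steps that applies, if any.
\begin{enumerate}
\item Suppose that $(k,l,u')$ is irregular for at least $\gamma\omega$ ranges
$l\in W^-$. By Lemma~\ref{lem:triple}(i), the pieces $R_k\cap P$ and
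$R_{u'}\cap P$ serve all these ranges, each with the index of a screened block.
We remove the served ranges from $Q_\nu$.
\item Suppose that $(u,l,m)$ is irregular for at least $\gamma\omega$ ranges
$l\in W^+$. We serve and remove them in the same way, using $R_u\cap P$ and
$R_m\cap P$.
\item Associate the triple $(q,u,u')$ with each $q\in Q^-$, and the triple
$(u,u',q)$ with each $q\in Q^+$. Suppose that at most $4\gamma N$ of these
triples are irregular. Then we \emph{split} $\nu$ and stop the trials. The
ranges of $Q^-$ with regular triples go to the left child, and those of $Q^+$
go to the right child. Each of them receives the \emph{pivot pieces}
$R_u\cap P$ and $R_{u'}\cap P$, and records the at most $c$ blocks that its
triple spoils. All other ranges in $Q_\nu$ are abandoned.
\end{enumerate}
At a split node, a disk $a$ \emph{prefers} the left child if
$V_u(p_a)<V_{u'}(p_a)$, and the right child otherwise. For every node $\nu$, we
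let $P_\nu$ consist of the disks of $P$ whose preference disagrees with the
path from the root to $\nu$ at most $e$ times. These sets are computed from the
top, with one counter per element.

\emph{Correctness.} A split at least halves the list, so every path has at most
$L$ splits. A split abandons at most $2\omega+4\gamma N\le8\gamma N$ ranges.
In total, at most $8\gamma L|Q|=|Q|/2$ ranges are abandoned.

It remains to serve a range $q$ that reaches a leaf $\nu$ with $|P_\nu|\le K$.
Let $B_{j(q)}$ be a block that $q$ has recorded least often. It was recorded at
most $e$ times. Suppose that $a\in R_q\cap B_{j(q)}$ lies in none of the pivot
pieces of $q$, and consider an ancestor at which $q$ did not record $B_{j(q)}$.
There, $p_a$ is not a peak of the triple of $q$. If $q$ went left, then
$V_q(p_a)\le v_a<V_u(p_a)$, which forces $V_u(p_a)<V_{u'}(p_a)$. If $q$ went
right, then $V_q(p_a)\le v_a<V_{u'}(p_a)$, which forces
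$V_{u'}(p_a)<V_u(p_a)$. In both cases, $a$ prefers the child taken by $q$.
Hence $a\in P_\nu$, as required.

\emph{Cost.} We claim that a trial performs one of the three steps with
probability at least $\gamma$. If $(k,u,u')$ is irregular with probability more
than $2\gamma$, then with probability at least $\gamma$, the pair $(k,u')$ is
irregular with at least a $\gamma$-fraction of $W^-$, and Step~1 applies. The
same holds for $(u,u',m)$ and Step~2. In the remaining case, the expected
number of irregular triples in Step~3 is at most $2\gamma N$, and the claim
follows from Markov's inequality.

Steps~1 and~2 remove at least a $\gamma^2$-fraction of the list, so they occur
$O(L/\gamma^2)$ times per node. Thus, a node creates $L^{O(1)}$ pieces and runs
$L^{O(1)}$ trials in expectation. The tests of one trial take $O(CLN)$ time,
so all tests take $O^*(|Q|)$ expected time.

On any level of the tree, a disk lies in at most
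$\sum_{i\le e}\binom Li\le(L+1)^e=O^*(1)$ sets $P_\nu$. Therefore,
$\sum_\nu|P_\nu|=O^*(|P|)$. A node that runs trials has $|P_\nu|>K$, and each
of its pieces has at most $K$ elements. This bounds the total size of the
pieces. It also shows that only $O^*(|P|/K)=O^*(r)$ pieces have the form
$R_q\cap P$, and we find each of them by scanning $P$.
\end{proof}

Lemma~\ref{lem:one} disposes of one block out of $C$. By applying it
repeatedly, we can dispose of almost an entire fan.

\begin{lemma}\label{lem:fan}
Let $G_1,\dots,G_N$ be a fan for $Q$, with $N\le r$ and union $P$. In
$O^*(r|P|+|Q|)$ expected time, we can compute pieces of total size $O^*(|P|)$,
and for each $q\in Q$ a selection of $O^*(1)$ pieces and $O^*(1)$ sets $G_i$
that together contain $R_q\cap P$.
\end{lemma}

\begin{proof}
Build a balanced $b$-ary tree with leaves $G_1,\dots,G_N$. Each node represents
the union of its leaves, so the children of a node form a fan. All ranges start
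at the root. When a range arrives at an inner node, all children are
\emph{active} for it. We go through the $C$-element sets $J$ of children. For
each $J$, we apply Lemma~\ref{lem:one} to the ranges $q$ for which all of $J$
is still active, and we deactivate the child $j(q)$ for $q$. In the end, each
range has fewer than $C$ active children, and it proceeds to those. The sets
$G_i$ selected for $q$ are the leaves that it reaches.

The tree has height $O(\log r/\log b)$, so each range visits $O^*(1)$ nodes.
Each node makes at most $b^C=O^*(1)$ calls to Lemma~\ref{lem:one}, and the
nodes on one level represent disjoint sets. The bounds follow.
\end{proof}

\subsection{Arbitrary clusters}

In general, two centers that lie almost above each other are seen in different
orders by different ranges. However, the upper center tends to shield the lower
disk. We say that $a\in S$ is \emph{exposed} to $q$ if, at time $t(a,q)$, at
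most $K$ centers of $S\setminus\{a\}$ lie in the interior of $D_a$ or of $D_q$.
It will be enough to cover the exposed disks.

For a point $p=(x,y)$, let $\xi(p)=x+y\tan\alpha$ and $\zeta(p)=-x+y\tan\alpha$.
We say that $p'$ \emph{dominates} $p$ if $\xi(p')\ge\xi(p)$ and
$\zeta(p')\ge\zeta(p)$. Equivalently, $p'=p$, or $p'-p$ makes an angle of at
most $\alpha$ with the positive $y$-axis. We first treat disks that lie below
a common apex.

\begin{lemma}\label{lem:stack}
Let $z\in\Omega$, and let $T,U\subseteq S$ be disjoint sets with $|T|=K+1$.
Suppose that all centers of $T$ dominate $z$ and that $z$ dominates all centers
of $U$. In $O^*(r|U|+|Q|)$ expected time, we can compute pieces of total size
$O^*(|U|)$, and for each $q\in Q$ a selection of $O^*(1)$ pieces that contain
all disks of $R_q\cap U$ that are exposed to $q$.
\end{lemma}

\begin{proof}
Sort $U$ by the distance $d_a=|zp_a|\le3$, and cut it into consecutive groups
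$G_1,G_2,\dots$ of $K+1$ disks each, where the last group may be smaller. There
are at most $r$ groups. We give $G_1$ and $G_2$ to all ranges. Let $\delta_i$
be the largest distance in $G_i$. If $G_i$ is full, then $\delta_i>0$.

Fix a range $q$. Translate and rotate the plane so that $z=(0,0)$ and
$p_q=(0,\Lambda)$, where $\Lambda\ge998$. Write $p_a=(\eta_a,-h_a)$ for
$a\in U$. Since $z-p_a$ deviates from $p_q-z$ by an angle of at most $2\alpha$,
\begin{equation}\label{eq:cone}
 |\eta_a|\le 0.02\,d_a\qquad\text{and}\qquad 0.99\,d_a\le h_a\le d_a .
\end{equation}
Likewise, every $g\in T$ has $|zp_g|\le3$, and $p_g-z$ deviates from $p_q-z$
by at most $2\alpha$. Hence $|p_gp_q|\le\Lambda$.

We claim that every disk $a\in G_i$, $i\ge3$, that is exposed to $q$ satisfies
\begin{equation}\label{eq:offset}
 |\eta_a|\ge\delta_{i-2}/2 .
\end{equation}
Consider the time $t(a,q)$. Some center of $T$ avoids the interior of $D_q$, so
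$D_q$ has radius at most $\Lambda$. As $|p_ap_q|\ge\Lambda+h_a$, the radius of
$D_a$ is at least $h_a$. The center of some $a'\in G_{i-1}$ avoids the interior
of $D_a$, so
\[
 h_a\le|p_ap_{a'}|\le|h_a-h_{a'}|+|\eta_a|+|\eta_{a'}| .
\]
If $h_{a'}>h_a$, then \eqref{eq:cone} and $d_{a'}\le d_a$ bound the right-hand
side by $0.05\,d_a<h_a$, which is impossible. Thus $h_{a'}\le h_a$, and we get
$|\eta_a|\ge h_{a'}-|\eta_{a'}|\ge0.97\,d_{a'}\ge\delta_{i-2}/2$, as claimed.

Call $a\in G_i$, $i\ge3$, \emph{positive} for $q$ if
$\eta_a\ge\delta_{i-2}/2$, and \emph{negative} if $\eta_a\le-\delta_{i-2}/2$.
Sort $Q$ by the direction of $p_q-z$, and build a balanced binary tree on this
order. The number $\eta_a$ equals $d_a$ times the sine of the signed angle
between $p_q-z$ and $z-p_a$, so it is monotone along the order. Hence, the
ranges for which $a$ is positive form an interval, which splits into $O(L)$
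subtrees. We store $a$ as a positive disk at the roots of these subtrees. We do
the same for the negative sign.

Fix a tree node, a sign, and a parity. Take the disks that are stored at the
node with this sign and whose group index has this parity, and partition them
by group. We claim that the nonempty parts, in increasing or decreasing order
according to the sign, form a fan for the ranges below the node. Indeed,
$\tan(\theta_q(p_a)-\theta_q(z))=\eta_a/(\Lambda+h_a)$. For a stored disk of
$G_i$, this number has the chosen sign, and its absolute value is at least
$\delta_{i-2}/(4\Lambda)$. For a disk of $G_{i'}$ with $i'\le i-2$, its
absolute value is at most $\delta_{i-2}/(50\Lambda)$, by \eqref{eq:cone}.

We apply Lemma~\ref{lem:fan} to each of these fans. Their sets have at most
$K+1$ elements, so they can serve as pieces too. Every disk and every range
takes part in $O(L)$ calls. By \eqref{eq:offset}, each exposed disk of
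$(R_q\cap U)\setminus(G_1\cup G_2)$ shares a call with $q$, so it is covered.
\end{proof}

We now decompose an arbitrary cluster into fans and sets below an apex.

\begin{theorem}\label{thm:cover}
In $O^*(r|S|+|Q|)$ expected time, we can compute a family of pieces such that
every disk of $S$ lies in $O^*(1)$ pieces, and for each $q\in Q$ a selection of
$O^*(1)$ pieces that contain all disks of $R_q$ that are exposed to $q$.
\end{theorem}

\begin{proof}
We build a binary tree whose nodes $w$ carry sets $S_w$, starting with $S$ at
the root. If $|S_w|\le4K$, then $w$ is a leaf. Otherwise, we split $S_w$ at a
median value $\xi_0$ of $\xi$ into a lower half $S^-$ and an upper half $S^+$,
breaking ties arbitrarily. Let $T_w$ consist of $K+1$ disks of $S^+$ with the
largest $\zeta$-values, and let $\zeta_0$ be the smallest of these values. Put
$U_w=\{a\in S^-\mid\zeta(p_a)\le\zeta_0\}$. The left child gets
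$S^-\setminus U_w$, and the right child gets $S^+\setminus T_w$.

Let $z_w$ be the point with $\xi(z_w)=\xi_0$ and $\zeta(z_w)=\zeta_0$. It
dominates the centers of $U_w$ and is dominated by those of $T_w$. If
$U_w\ne\emptyset$, then $z_w$ lies in the disk whose diameter joins a center of
$U_w$ to a center of $T_w$. Hence $z_w\in\Omega$, and Lemma~\ref{lem:stack}
applies.

The tree has $O(L)$ levels. Each level has at most $r$ nodes, because the inner
nodes on a level carry disjoint sets of more than $4K$ disks. Suppose that $a$
goes to the left child of a node and $a'$ to the right child. Then the vector
$p_{a'}-p_a$ has $\xi\ge0$ and $\zeta<0$, while $p_q-p_a$ has $\xi>0$ and
$\zeta>0$. The map $(\xi,\zeta)$ preserves orientation, so $p_a,p_{a'},p_q$ are
in counterclockwise order. This means that $\theta_q(p_a)<\theta_q(p_{a'})$.
Consequently, the nonempty sets $S_w$ on each level form a fan for $Q$.

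We apply Lemma~\ref{lem:fan} to every level. This gives each range $q$ some
pieces and $O^*(1)$ selected nodes. For a selected leaf $w$, we give $q$ the
piece $S_w$. For a selected inner node $w$, we give it the piece $T_w$. Then,
for each inner node $w$ with $U_w\neq\emptyset$, we apply
Lemma~\ref{lem:stack} to $z_w$, $T_w$, $U_w$ and the ranges that selected $w$.

The leaf sets and the sets $T_w$ and $U_w$ partition $S$. Let $a\in R_q$ be
exposed to $q$, and let $w$ be the node whose part contains $a$. Either the
call to Lemma~\ref{lem:fan} on the level of $w$ covers $a$ by a piece, or $q$
selects $w$. In both cases, $a$ is covered. The time bound holds, and the
pieces have total size $F|S|$ for some $F=O^*(1)$.

Fewer than $|S|/2$ disks lie in more than $2F$ pieces. We remove them from all
pieces and repeat the whole construction for these disks alone. A disk that is
exposed in $S$ remains exposed in any subset that contains it. After $O(L)$
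rounds, we are done.
\end{proof}

\section{An almost linear algorithm using phases}\label{sec:disks}

We now simulate the growth process in chronological order. A pair decomposition
reduces the problem to the interaction between a cluster and distant disks.
The distant disks reach the cluster one at a time, in an order that is known in
advance. This lets us prepare covers for the next few arrivals, and these
covers remain valid until many disks of the cluster have been eliminated.

\paragraph{Partner queries.}
Let $A$ be a set of disks with centers in the unit disk around $o$, from which
disks may be deleted. Let $q$ be a distant disk. An undeleted disk $a\in A$ is
the \emph{partner} of $q$ if it minimizes $t(a,q)$ among the undeleted disks
and if, at time $t(a,q)$, no other undeleted center of $A$ lies in the interior
of $D_a$ or of $D_q$. A \emph{partner query} for $q$ must return the partner if
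it exists. Otherwise, it may return any undeleted disk, or nothing.

We need one standard tool. Given $s$ points in $\IR^5$ and $\rho\ge2$, one can
compute in deterministic time $s\rho^{O(1)}$ a
\emph{$(1/\rho)$-approximation} of size $\rho^{O(1)}$. This is a subset such
that, for every halfspace, the fraction of the subset and the fraction of all
points inside the halfspace differ by at most $1/\rho$~\cite{CM}. It applies to
the sets $\{a\mid t(a,q)\le\tau\}$, because the inequality
$|p_ap_q|^2\le\tau^2(v_a+v_q)^2$ is linear in
$(p_a,|op_a|^2,v_a,v_a^2)\in\IR^5$.

\begin{lemma}\label{lem:ds}
Let $B$ be a list of distant disks, with $|A|,|B|\le n$. Any online sequence of
deletions from $A$ and $N$ partner queries, whose positions in $B$ never
decrease, can be processed in $2^{O(L^{4/5}\log L)}(|A|+|B|+N)$ expected time.
\end{lemma}

\begin{proof}
The structure is recursive. An \emph{instance} consists of a set of $s$ disks
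and a sublist of $B$. If $s\le100r$, we answer queries by scanning the set.
Otherwise, we put $\kappa=\lfloor s/r\rfloor$ and $K=4\kappa$, and we work in
phases.

A query that arrives when no phase is running starts a new one. Let $S$ be the
set of undeleted disks of the instance, so $|S|\le rK$. Let $Q$ consist of the
query disk and the next $\kappa-1$ entries of the list, as far as they exist.
We turn each $q\in Q$ into a range. If $|S|\le K$, we choose $\tau_q$ so large
that $R_q=S$. Otherwise, we compute a $1/(2r)$-approximation of $S$, which
estimates $|R_q|$ for every choice of $\tau_q$ with error at most $\kappa$. We
let $\tau_q$ be the first time at which the estimate is at least $3\kappa$. As
$R_q$ grows by one disk at a time, this gives $2\kappa\le|R_q|\le K$.

Next, we apply Theorem~\ref{thm:cover}. For each nonempty piece, we create a
child instance, whose list consists of the ranges that selected the piece. A
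deletion is forwarded to all children that contain the disk. A query for $q$ is
forwarded to the pieces selected for $q$, and we return the answer $a$ with the
smallest $t(a,q)$. The phase ends, and its children are discarded, after
$\kappa$ deletions or just before a query that lies beyond $Q$.

To see that this is correct, let $a$ be the partner of $q$. At most $\kappa$
disks of $S$ have been deleted, so $a$ is exposed to $q$ in $S$. Moreover,
$R_q$ contains an undeleted disk, so it contains $a$. Hence, $a$ lies in a
piece selected for $q$. It is the partner of $q$ in that piece too, and by
induction it is returned.

We turn to the running time. A child has at most $16s/r$ disks, so the
recursion has depth $O(L/\log r)=O(L^{1/5})$. Let $F=O^*(1)$ bound both the
number of pieces per disk and the number of pieces per range in
Theorem~\ref{thm:cover}. Consider an instance that has a list of length $\ell$
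and receives $d$ deletions. Define its \emph{load} as $\lambda=s+r(\ell+d)$. It
has at most $1+(\ell+d)/\kappa\le2\lambda/s$ phases, each of which takes
$O^*(r^{O(1)}s)$ expected time to set up. The children from one phase have at
most $Fs$ disks, $F\kappa$ list entries and $F\kappa$ deletions in total. Their
loads thus add up to at most $3Fs$, and the loads of all children add up to at
most $6F\lambda$.

The root has load $O(r(|A|+|B|))$. Therefore, all phases and deletions take
\[
 (6F)^{O(L^{1/5})}\cdot O^*\big(r^{O(1)}(|A|+|B|)\big)
 =2^{O(L^{4/5}\log L)}(|A|+|B|)
\]
expected time. Apart from starting phases, a query visits $F^{O(L^{1/5})}$
instances and spends $O^*(r)$ time in each.
\end{proof}

\paragraph{The simulation.}
We use the \emph{semi-separated pair decomposition}, which goes back to
Varadarajan~\cite{Var}. Abam \emph{et al.}~\cite{Abam} showed how to compute,
in $O(n\log n)$ time, pairs $(A,B)$ of disjoint sets of indices with the
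following properties:
\begin{enumerate}
\item[(i)] the sum of $|A|+|B|$ over all pairs is $O(n\log n)$;
\item[(ii)] any two indices lie on opposite sides of some pair; and
\item[(iii)] each pair has a point $o$ and a radius $\delta$ such that the
centers of $A$ are within distance $\delta$ of $o$, and the centers of $B$ are
at distance at least $1000\delta$ from $o$.
\end{enumerate}
We split each $B$ into $O(1)$ sets that lie in cones of angle $1/100$ with apex
$o$, and we pair each of them with $A$. If $|A|\ge2$, a similarity
transformation of the centers and rates now brings $(A,B)$ into the setting of
Lemma~\ref{lem:ds}. The \emph{arrival time} of $q\in B$ is
$(|op_q|-3\delta)/v_q$, the moment when $D_q$ reaches the disk of radius
$3\delta$ around $o$. We sort $B$ by arrival time.

A global priority queue holds all arrivals, as well as candidates $\{i,j\}$
with key $t(i,j)$. Candidates go first in case of a tie. If we extract a
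candidate whose disks are both alive, we eliminate the one with the larger
index. Other extracted candidates are ignored. Each pair $(A,B)$ produces
candidates by the following rules.
\begin{enumerate}
\item As soon as only one disk $a\in A$ is alive, possibly at the start, we
insert $\{a,q\}$ for all living $q\in B$ and retire the pair.
\item When $q\in B$ arrives and is alive, it becomes the \emph{current} disk of
the pair. We make a partner query for $q$, and if it returns a disk $a$, we
insert $\{a,q\}$.
\item When a disk of $A$ is eliminated, we delete it from the structure of
Lemma~\ref{lem:ds}. If there is a current disk and it is alive, we repeat its
query and insert the resulting candidate.
\end{enumerate}

\begin{theorem}\label{thm:main}
For any $n$ growing disks in the plane, all elimination times and the
elimination order can be computed in
$n\cdot2^{O(\log^{4/5}n\,\log\log n)}$ expected time and space.
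\end{theorem}

\begin{proof}
Assume that the eliminations so far have been found correctly, and that the
next collision happens at time $t$. No two living disks touch before $t$, so it
suffices to show that the colliding pair enters the queue in time. By (ii), it
has the form $\{a,q\}$ with $a\in A$ and $q\in B$, for some pair $(A,B)$. If
$a$ is the only living disk of $A$, then Rule~1 has inserted it.

Otherwise, $D_a$ does not contain the center of another living disk of $A$, so
its radius at time $t$ is less than $2\delta$. Hence, $q$ arrives before $t$.
Two disks of $B$ cannot both be alive once both have arrived. Indeed, let their
centers have distances $\Lambda\le\Lambda'$ from $o$. Then the centers are at
most $\Lambda'-\Lambda+\Lambda/100$ apart, while the radii add up to at least
$\Lambda+\Lambda'-6\delta$, which is larger. Thus, $q$ stays current from its
arrival until time $t$.

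By Rules~2 and~3, the last query for $q$ before the collision was made for
exactly the disks of $A$ that are alive at the collision. These disks and $D_q$
have disjoint interiors at time $t$, so $a$ was the partner of $q$. Hence,
$\{a,q\}$ was inserted.

A pair $(A,B)$ causes $O(|A|+|B|)$ queries and queue operations, and its
queries follow the order of $B$. The bound follows from (i) and
Lemma~\ref{lem:ds}.
\end{proof}

\section{Growing rectangles}\label{sec:rect}

Now let $D_i$ be the rectangle with center $(x_i,y_i)$ that has half-width
$w_it$ and half-height $h_it$ at time $t$, where $w_i,h_i>0$. The touching
times become
\[
 t(i,j)=\max\left\{\frac{|x_i-x_j|}{w_i+w_j},\ \frac{|y_i-y_j|}{h_i+h_j}\right\}.
\]
Here, we do not process the collisions in chronological order. We maintain a
set $S$ of remaining rectangles and put
$t^*(q)=\min\{t(q,j)\mid j\in S\setminus\{q\}\}$. A \emph{probe} for $q\in S$
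returns any pair from $S$ whose touching time is at most $t^*(q)$. The pair
need not contain $q$. This is a form of the soft nearest-neighbor query of
Mamano \emph{et al.}~\cite{Mamano}, and the next lemma adapts their chain
algorithm.

\begin{lemma}\label{lem:chain}
All elimination times can be found with $O(n)$ probes, $n-1$ deletions from
$S$, and $O(n)$ additional time.
\end{lemma}

\begin{proof}
Suppose that $i<j$ and $t(i,j)=t^*(i)=t^*(j)$. In the growth process for $S$,
neither rectangle touches anything before $t(i,j)$. Hence, $D_j$ is eliminated
at this time, and it never eliminates another rectangle. We may thus report its
time and delete it, without changing the other elimination times.

To find such pairs, we keep a stack of pairs with strictly decreasing touching
times. If the stack is empty, we push an arbitrary pair. Otherwise, let
$\{i,j\}$, $i<j$, be the top entry. We probe $i$ and $j$ and take the earlier
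of the two answers. If it is earlier than $\{i,j\}$, we push it. If not, then
$t(i,j)=t^*(i)=t^*(j)$. We report and delete $j$, and we pop the top two
entries, or the only one.

If an entry contains $j$, then the entry directly above it has time at most
$t^*(j)$. This remains true under deletions, which can only increase $t^*(j)$.
All higher entries are strictly earlier, so they do not contain $j$. Thus, no
deleted rectangle stays on the stack. There are at most $2n$ pops, and hence
$O(n)$ pushes and probes.
\end{proof}

Probes are cheaper than exact queries for the following reason. If two
rectangles cover a common point, we may report them, and we need not decide
which one reaches $D_q$ first.

\begin{lemma}\label{lem:probe}
After $O(n\log^4n)$ preprocessing time, probes and deletions take $O(\log^4n)$
time each, using $O(n\log^2n)$ space.
\end{lemma}

\begin{proof}
We build a two-dimensional range tree on all $n$ centers~\cite{Book}. Each
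center lies in $O(\log^2n)$ canonical sets, and the centers in any orthogonal
range split into $O(\log^2n)$ canonical sets. For each canonical set $M$, we fix
the bounding box of its centers. For each corner of the box, we keep a linked
list of $M\cap S$, sorted by the time at which the rectangles cover that
corner. We also keep the convex hulls of the points $(x_j,w_j)$ and of the
points $(y_j,h_j)$, for $j\in M\cap S$. The structure of Overmars and van
Leeuwen~\cite{OvL} does this in linear space, with $O(\log^2n)$ time per update
and $O(\log n)$ time per tangent query. This gives the bounds for
preprocessing, deletions and space.

Fix $q$ and a time $t$. The lines through the sides of $D_q$ divide the plane
into the closed rectangle $D_q$, four side regions and four corner regions. We
split the centers of each region into canonical sets $M$, and we generate the
following \emph{candidates}, whenever they exist.
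\begin{enumerate}
\item If $M$ belongs to $D_q$, we take $\{q,j\}$ for any
$j\in M\cap S\setminus\{q\}$.
\item If $M$ belongs to the left side region, we take $\{q,j\}$ for the
$j\in M\cap S$ that minimizes $(x_q-x_j)/(w_q+w_j)$. It is found by a tangent
query from $(x_q,-w_q)$. The other sides are symmetric.
\item If $M$ belongs to the lower left corner region, we take $\{q,j_1\}$ and
$\{j_1,j_2\}$, where $j_1$ and $j_2$ are the first two entries in the list for
the upper right corner of the box of $M$. The other corners are symmetric.
\end{enumerate}
This takes $O(\log^3n)$ time. We claim that
\begin{equation}\label{eq:cand}
 \text{if $t^*(q)\le t$, then some candidate has touching time at most $t$.}
\end{equation}
Let $j\in M\cap S$ be a rectangle other than $q$ that meets $D_q$ at time $t$.
In the first case, the claim is clear. In the second case, all centers of $M$
lie in the vertical extent of $D_q$, so the horizontal overlap decides. In the
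third case, $D_j$ contains the lower left corner of $D_q$. It then also
contains the upper right corner of the box, which lies between that point and
the center of $D_j$ in both coordinates. Either $j=j_1$, or both $j_1$ and
$j_2$ cover this corner at time $t$. This proves \eqref{eq:cand}.

The candidates depend only on how the centers are distributed among the nine
regions. They are therefore constant from one \emph{critical time}
$|x_q-x_j|/w_q$ or $|y_q-y_j|/h_q$ up to, but excluding, the next. The critical
times form four sorted sequences, one for each side of $D_q$, which we access
through the sorted coordinates. Call a time $t$ \emph{high} if one of its
candidates has touching time at most $t$, and \emph{low} otherwise. By
\eqref{eq:cand}, every low time is less than $t^*(q)$. Each sequence begins
with the low time $0$, and we append $\infty$, which counts as high.

By binary search, we find in each sequence a low entry whose successor is high.
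Let $t_1$ be the largest of the four low entries and $t_2$ the smallest of the
four high ones. If $t^*(q)\ge t_2$, then a candidate for $t_2$ is a valid
answer. Otherwise, $t_1<t^*(q)<t_2$, and there is no critical time strictly
between $t_1$ and $t_2$. So $t_1$ and $t^*(q)$ have the same candidates, and
one of them is valid by \eqref{eq:cand}. We return the earliest candidate among
those for $t_1$ and, if it is finite, $t_2$. In total, we examine $O(\log n)$
times.
\end{proof}

Combining Lemmas~\ref{lem:chain} and~\ref{lem:probe}, and sorting the reported
times, we obtain the result of this section.

\begin{theorem}\label{thm:rect}
For any $n$ growing axis-parallel rectangles in the plane, all elimination
times and the elimination order can be computed deterministically in
$O(n\log^4n)$ time and $O(n\log^2n)$ space.
\end{theorem}

\section{Lower bound in higher dimensions}\label{sec:lower}

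\emph{Hopcroft's problem} asks whether any of $n$ given points in the plane
lies on any of $n$ given lines. The best bound known to us is
$O(n^{4/3})$~\cite{CZ}, and Erickson~\cite{Eri} proved a matching lower bound
for a restricted class of algorithms. We combine the standard lifting of this
problem to halfspaces in $\IR^5$ with balls of rapidly increasing size. The
instance below may have simultaneous contacts, and it does not matter how they
are resolved.

\begin{theorem}\label{thm:lower}
On a real RAM, Hopcroft's problem with integer input reduces in $O(n)$ time to
computing the elimination times of $2n$ growing balls in $\IR^5$ that have only
two distinct growth rates.
\end{theorem}

\begin{proof}
Let the points be $(x_i,y_i)$, pairwise distinct, and let the lines be
$a_kx+b_ky+c_k=0$. Let $H\ge1$ bound the absolute values of all these integers.
Set
\[
 p_i=(x_i^2,\,x_iy_i,\,y_i^2,\,x_i,\,y_i),\qquad
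 u_k=-(a_k^2,\,2a_kb_k,\,b_k^2,\,2a_kc_k,\,2b_kc_k).
\]
Then $\|p_i\|\le3H^2$, $1\le\|u_k\|\le4H^2$, and
$\langle u_k,p_i\rangle=c_k^2-(a_kx_i+b_ky_i+c_k)^2$. Let $M=100H^4$. The first
$n$ balls are \emph{slow}: they have centers $p_i$ and rate $\eta=M^{-n-1}$.
The last $n$ balls are \emph{fast}: they have centers $q_k=M^ku_k$ and rate $1$.

The slow balls have distinct integer centers and the highest priorities, so
none of them is eliminated before time $M^{n+1}/2$. The $k$th fast ball would
first touch a slow ball at time
\[
 T_k=\min_i\frac{\|q_k-p_i\|}{1+\eta}\le1.1\,\|q_k\|<M^{n+1}/2 ,
\]
so it does not survive past $T_k$. For $l>k$, we have $\|q_l\|\ge25\|q_k\|$, so
the fast balls $k$ and $l$ cannot touch before time $12\|q_k\|>T_k$. Hence, no
two fast balls collide, and the $k$th one is eliminated exactly at time $T_k$.
Finally,
\[
 (1+\eta)^2T_k^2-\|q_k\|^2+2M^kc_k^2
 =\min_i\big(\|p_i\|^2+2M^k(a_kx_i+b_ky_i+c_k)^2\big).
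\]
The right-hand side is at most $9H^4<M$ if the $k$th line contains an input
point, and at least $2M$ otherwise.
\end{proof}

\section{Conclusion}

The elimination order of $n$ growing disks in the plane can be computed in
$n^{1+o(1)}$ expected time, however the centers and rates are chosen. For
rectangles, the overhead is only polylogarithmic. We have neither proved nor
ruled out an $O(n\log n)$ bound for disks, and even $O(n\log^{O(1)}n)$ is open.
Our method loses more than a polylogarithmic factor when it enumerates sets of
blocks, when it tolerates wrong comparisons, and in its recursions. For inputs
with small $\Delta$ or $\Phi$, the quadtree algorithm of~\cite{Ahn} remains
faster.

By Theorem~\ref{thm:lower}, an almost linear algorithm for the elimination
times in dimension five would also solve Hopcroft's problem on integer inputs
in almost linear time. Dimensions three and four are open. It would also be
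interesting to know whether our covers extend to rotated rectangles or
ellipses, or to processes in which colliding objects merge.

\end{document}
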